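# A short proof of the Giannelli–Law theorem on Sylow branching trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p\ge5$ be prime and let $\theta$ be an irreducible character of a Sylow $p$-subgroup of $S_n$. Giannelli and Law described the constituents of $\theta{\uparrow}^{S_n}$ in terms of a labelled forest attached to $\theta$. We give a short proof of their theorem from textbook facts about symmetric groups and Schur functions. The proof includes their earlier theorems on trivial and linear characters for $p\ge 5$.

## 1. Introduction

Fix a prime $p\ge5$. Let $P_1=1$ and $P_{p^k}=P_{p^{k-1}}\wr C_p\le S_{p^k}$. We consider the groups
$$P=P_{p^{k_1}}\times\dots\times P_{p^{k_t}}\le S_n,\qquad n=p^{k_1}+\dots+p^{k_t},$$
for arbitrary $k_i\ge0$. These include the Sylow $p$-subgroups of $S_n$.

Write $\operatorname{Irr}(C_p)=\{\phi_0=1,\phi_1,\dots,\phi_{p-1}\}$. Each $\theta\in\operatorname{Irr}(P_{p^k})$ has a labelled rooted tree [OOR, GL25], which is empty if $k=0$. For $k\ge1$, Clifford theory [JK, Chapter 4] gives two possibilities.

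- $\theta$ is induced from an irreducible character $\theta_1\times\dots\times\theta_p$ of the base group, with the $\theta_i$ not all equal. Its tree has a root labelled $p$ above the trees of the $\theta_i$.
- $\theta$ is $\phi_j$ times the standard extension of an irreducible character $\varphi\times\dots\times\varphi$. Its tree has a root labelled $j$ above $p$ copies of the tree of $\varphi$.

So each $\theta\in\operatorname{Irr}(P)$ has a forest. Call a vertex *marked* if its label lies in $\{1,\dots,p-1\}$; these are the "people" of [GL25]. The *height* of a marked vertex is the largest number of marked vertices strictly below it on one descending path. Let $\gamma_i$ be the number of marked vertices of height $i$. The *value* $V$ is the number of heights that occur, so $V=0$ exactly when $\theta$ is trivial. Put
$$g=\gamma_0,\qquad d=\gamma_0+\gamma_1 .$$
Call $\theta$ *punctured* if $V=1$, $g\ge2$, and any two marked vertices lie in the same tree and have nearest common ancestor labelled $0$.

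Define
$$\Omega(\theta)=\{\lambda\vdash n:[\chi^\lambda{\downarrow}_P,\theta]\ne0\},\qquad \mathcal B_n(r)=\{\lambda\vdash n:\lambda_1,\ell(\lambda)\le r\}.$$
Let $M(\theta)$ be the least $r$ with $\Omega(\theta)\subseteq\mathcal B_n(r)$, and let $m(\theta)$ be the greatest $r\le n$ with $\mathcal B_n(r)\subseteq\Omega(\theta)$. A partition is *thin* if it is a hook, has at most two rows, or has at most two columns.

**Theorem (Giannelli–Law).** *Let $\theta\in\operatorname{Irr}(P)$.*

**(a)** *If $V=0$, then $\Omega(\theta)$ contains every partition of $n$, unless $P$ is transitive and $n>1$. In that case exactly $(n-1,1)$ and its conjugate are missing.*

**(b)** *If $V=1$, then $\Omega(\theta)=\mathcal B_n(n-g)$, unless $\theta$ is punctured. In that case $\Omega(\theta)$ is this set with $(n-g,g-1,1)$, $(n-g,2,1^{g-2})$ and their conjugates removed.*

**(c)** *If $V\ge2$, then $\Omega(\theta)$ contains $\mathcal B_n(n-d)$ and no other thin partition.*

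**(d)** *Always $M(\theta)=n-g$. We have $m(\theta)=n-2$ in the exceptional case of (a), $m(\theta)=n-d-1$ if $\theta$ is punctured, and $m(\theta)=n-d$ otherwise.*

### Previous work

For Sylow subgroups, part (a) is in [GL18], the case of linear $\theta$ is in [GL21], and the general case is [GL25, Theorems 5.2–5.5 and 5.7]. The primes $2$ and $3$ behave differently; see [Va] and [La].

The proof in [GL25] is the only earlier proof of the general case that I know. It relies on part (a), on the Littlewood–Richardson results and several linear cases from [GL21], and on the plethysm and wreath product theorems of [PW] and [GTT]. It then develops a multiplication table for boxes and punctured boxes, and uses direct computations in degrees $25$ and $30$ when $p=5$.

### What is new

The contribution is the proof, which assumes none of those results. It has three ingredients.

1. Setting one variable equal to $1$ computes the multiplicities on the boundary of the box (Lemma 1). This replaces the plethysm theorems and the calculus of punctured boxes. The puncture is the exception in (a), for a $p$-group acting on the marked vertices.
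2. A tableau whose ascents and descents alternate gives the product rule for boxes (Lemma 2).
3. Applying one transposition to an isotypic component produces factors that are not all equal (Lemma 3). This replaces the combinatorial analysis of such "mixed" products.

The statement of Lemma 2 is [GL21, Proposition 3.2]. The existence of the alternating tableau is a special case of a theorem of McNamara and van Willigenburg [MW]. We prove both directly. The ideas of using mixed products and of propagating multiplicity two are due to Giannelli and Law. Removal of the first row is a known device for products and plethysms; see [GL21, dBPW].

The proof also gives an exact formula for all multiplicities with $\lambda_1=M(\theta)$ (Proposition 6). For $V\ge2$ it shows that all multiplicities with $\lambda_1=m(\theta)$ are at least $2$ (Proposition 8).

## 2. Symmetric functions

We use the Frobenius characteristic $\operatorname{ch}$ and the branching, Pieri and Murnaghan–Nakayama rules [St, Chapter 7]. Write $f\ge f'$ if $f-f'$ is a nonnegative integer combination of Schur functions. We say that $\lambda$ *occurs* in $f\ge0$ if $\langle f,s_\lambda\rangle>0$.

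### The recursion

Put $F=\operatorname{ch}(\theta{\uparrow}^{S_n})$, so that $\Omega(\theta)$ is the set of partitions occurring in $F$. We write $V(F)$, $d(F)$, and so on for the statistics of $\theta$. Since $|P|$ is odd, $\lambda$ and its conjugate $\lambda'$ have the same multiplicity in $F$. **So we may always assume $\lambda_1\ge\ell(\lambda)$.**

Let $\psi f=f(x_1^p,x_2^p,\dots)$, and define
$$L_0f=\frac{f^p+(p-1)\psi f}{p},\qquad L_1f=\frac{f^p-\psi f}{p}.$$
Suppose that $\varphi$ is a character of $K\le S_q$ and that $f=\operatorname{ch}(\varphi{\uparrow}^{S_q})$. Multiply the standard extension of $\varphi^{\times p}$ to $K\wr C_p$ by $\phi_j$, and induce to $S_{pq}$. The characteristic of the result is $L_0f$ if $j=0$, and $L_1f$ otherwise.

Indeed, in the sum defining the characteristic, the base group contributes $f^p/p$. An element over $\sigma\ne1$ with cycle product $k\in K$ has character value $\phi_j(\sigma)\varphi(k)$, and its cycle lengths are $p$ times those of $k$. So the coset over $\sigma$ contributes $\phi_j(\sigma)\psi f/p$.

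Thus $F=s_1$ if $n=1$, and otherwise $F$ has one of the following forms.

- **Product:** $F=GH$, where $G$ and $H$ come from groups of smaller degree. This covers $t\ge2$. It also covers a root labelled $p$, on replacing $P$ by its base group. The numbers $\gamma_i$ add, and $V(F)=\max(V(G),V(H))$.
- **Wreath:** $F=L_\varepsilon G$, where $G$ comes from $P_q$ and $q=n/p$. Here $\varepsilon=0$ if the root has label $0$, and $\varepsilon=1$ if it is marked. We have $V(F)=V(G)+\varepsilon$. Also $\gamma_i(F)=p\gamma_i(G)$, except that $\varepsilon$ is added when $i=V(G)$.

The marked vertices of height $i$ lie over disjoint blocks of at least $p^{i+1}$ points each. Hence
$$d\le n/p+n/p^2<n/4.\tag{1}$$
In particular, $2(d+1)<n$ if $\theta$ is nontrivial.

For homogeneous $f\ge0$, the interpretation by induced characters gives $L_\varepsilon f\ge0$. It also gives $L_\varepsilon f\neq0$ if $f\ne0$ has positive degree. The definitions give
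$$f^p=L_0f+(p-1)L_1f,\tag{2}$$
$$L_\varepsilon\Big(\sum_i u_i\Big)=\sum_iL_\varepsilon u_i+\frac1p\sum_{i_1,\dots,i_p\text{ not all equal}}u_{i_1}\cdots u_{i_p}.$$
The second identity has two consequences for homogeneous $G\ge0$.

**(N1)** If $\mu^1,\dots,\mu^p$ occur in $G$ and are not all equal, then every partition occurring in $s_{\mu^1}\cdots s_{\mu^p}$ occurs in $L_\varepsilon G$.

**(N2)** If $G\ge2u\ge0$, then $L_\varepsilon G\ge\frac{2^p-2}{p}u^p\ge2u^p$.

### Depth and layers

The *depth* of $\lambda$ is
$$\delta(\lambda)=|\lambda|-\max(\lambda_1,\ell(\lambda)).$$
So $\mathcal B_n(n-j)$ consists of the partitions of depth at least $j$. Adding a cell raises the depth by $0$ or $1$.

Let $\bar\lambda$ be $\lambda$ without its first row. The $j$-th *layer* of a symmetric function $f$ of degree $n$ is
$$f_j=\sum_{\lambda\vdash n,\ |\bar\lambda|=j}\langle f,s_\lambda\rangle\, s_{\bar\lambda}.$$

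Call a homogeneous $f\ge0$ *full* if every partition of its degree occurs in it. Call it *nearly full* if $s_1f$ is full. A full function of degree $j$ has the same constituents as $s_1^j$. Hence:

**(F)** A product of nearly full functions is full if at least one factor is full of positive degree.

If $j<n/2$, then $(n-j,\alpha)$ is a partition of depth $j$ for every $\alpha\vdash j$. For such $j$, all partitions of depth $j$ occur in $F$ if and only if $F_j$ is full.

**Lemma 1 (layers).** *Let $G,H\ge0$ be homogeneous and nonzero.*

1. *The lowest nonzero layer of $GH$ is the product of those of $G$ and $H$. Moreover, $(GH)_{i+j}\ge G_iH_j$ for all $i,j$.*
2. *Let $G$ have degree $q$ and lowest nonzero layer $G_a$, with $2a<q$. Then $(L_\varepsilon G)_j=0$ for $j<pa$, and*
$$(L_\varepsilon G)_{pa}=L_\varepsilon (G_a),\qquad (L_\varepsilon G)_{pa+1}=G_a^{p-1}G_{a+1}+s_1\big(G_a^p-L_\varepsilon (G_a)\big).\tag{3}$$

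*Proof.* The map $f\mapsto f^+=f(1,x_1,x_2,\dots)$ is a ring homomorphism that commutes with $\psi$, and hence with $L_\varepsilon$. We have $s_\lambda^+=\sum s_\nu$, summed over $\lambda_1\ge\nu_1\ge\lambda_2\ge\nu_2\ge\cdots$. The term of lowest degree is $s_{\bar\lambda}$. If $\lambda_1>\lambda_2$, the terms of the next degree sum to $s_1s_{\bar\lambda}$.

So the lowest nonzero homogeneous part of $f^+$ is the lowest nonzero layer of $f$. This proves the first statement of (1). Applying it to pairs of Schur functions and summing gives the inequality.

If $f_j=0$ for all $j<a$, and $2a<\deg f$, the same expansion gives
$$f^+=f_a+(s_1f_a+f_{a+1})+\text{higher terms}.$$
Since $\psi(G^+)$ has no term of degree $pa+1$, we obtain
$$(L_\varepsilon G)^+=L_\varepsilon (G_a)+G_a^{p-1}(s_1G_a+G_{a+1})+\text{higher terms}.$$
Compare this with the previous display for $f=L_\varepsilon G$, with $pa$ in place of $a$. This proves (2). ∎

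## 3. Splitting and mixing

**Lemma 2 (splitting).** *Let $n=n_1+\dots+n_k$, and let $d_i$ be integers with $0\le d_i<n_i/2$. Every $\lambda\vdash n$ with $\delta(\lambda)\ge\sum d_i$ occurs in some $s_{\mu^1}\cdots s_{\mu^k}$ with $\mu^i\vdash n_i$ and $\delta(\mu^i)\ge d_i$.*

*Proof.* By induction we may take $k=2$. By conjugation we may take $\lambda_1\ge\ell(\lambda)$. Put $e=n-\lambda_1$ and $h_i=\lfloor(n_i-1)/2\rfloor\ge d_i$.

Suppose $e\le h_1+h_2$. Write $e=e_1+e_2$ with $d_i\le e_i\le h_i$. Choose $\alpha^i\vdash e_i$ such that $\bar\lambda$ occurs in $s_{\alpha^1}s_{\alpha^2}$. By Lemma 1, the partitions $\mu^i=(n_i-e_i,\alpha^i)$ work.

Otherwise $e\ge n/2-1$. Since also $\lambda_1+\ell(\lambda)\le n+1$, we have
$$2\lambda_1\le n+2,\qquad 2\ell(\lambda)\le n+1.\tag{$*$}$$
In a standard tableau, $i$ is a *descent* if $i+1$ lies in a lower row than $i$. Otherwise $i+1$ lies in a column further right, and $i$ is an *ascent*. Transposition exchanges ascents and descents.

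*Claim. Every $\lambda\vdash n$ satisfying $(*)$ has a standard tableau with $n$ in the highest removable cell, with ascents $n-1,n-3,\dots$, and with descents $n-2,n-4,\dots$.*

This is clear for $n=1$. For $n\ge2$, delete the highest removable cell $c$ to get $\kappa$. If $2\lambda_1>n$, then $c$ lies in the first row. So in all cases $2\kappa_1\le n$, and $\kappa'$ satisfies $(*)$ for $n-1$. Transpose the tableau that induction gives for $\kappa'$. The result has $n-1$ in the last row of $\kappa$, and has descents $n-2,n-4,\dots$. Put $n$ in $c$. By $(*)$, $\lambda$ is not a single column, so $c$ is not below the last row of $\kappa$. Hence $n-1$ is an ascent, which proves the claim.

Let $\mu^1$ be the shape formed by the entries $1,\dots,n_1$ of this tableau. The other entries form a standard tableau of shape $\lambda/\mu^1$. The descent sets of the standard tableaux of a skew shape give the expansion of its Schur function in fundamental quasisymmetric functions [St, Theorem 7.19.7]. So some $\mu^2$ occurring in $s_{\lambda/\mu^1}$ has a standard tableau with the same descent pattern as our skew tableau.

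Thus $\lambda$ occurs in $s_{\mu^1}s_{\mu^2}$, and each $\mu^i$ has a standard tableau with at least $h_i$ descents and at least $h_i$ ascents. The entry following a descent lies outside the first row. The entry following an ascent lies outside the first column. Hence $\delta(\mu^i)\ge h_i$. ∎

**Lemma 3 (mixing).** *Let $h\ge1$, and let $G\ge0$ have degree $q>2h$. Suppose that every partition of $q$ of depth at least $h-1$ occurs in $G$. Then every $\lambda\vdash pq$ of depth at least $ph$ occurs in both $L_0G$ and $L_1G$.*

*Proof.* By Lemma 2, $\lambda$ occurs in a product of $p$ Schur functions of degree $q$ and depth at least $h$. By (N1) we may assume that this product is $s_\mu^p$. Let $W\ne0$ be the corresponding isotypic component of the Specht module $S^\lambda$ under $Y=(S_q)^p$.

We first show that $W\ne S^\lambda$. Otherwise $\mu$ is the only partition of $q$ contained in $\lambda$. It then consists both of the first $q$ cells of $\lambda$ read by rows and of the first $q$ cells read by columns. Since $\lambda$ is not a row, $\mu$ contains the cell $(1,2)$. So it contains the whole first column, and therefore every row but the last. This is more than half of $\lambda$, a contradiction.

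As $S^\lambda$ is irreducible, some transposition $\tau$ has $\tau W\not\subseteq W$. It exchanges points in two different orbits of $Y$, say the first two. It centralises the subgroup
$$Z=S_{q-1}\times S_{q-1}\times(S_q)^{p-2}$$
of $Y$ fixing those points, so $\tau W\cong W$ as $Z$-modules.

Now $\tau W$ projects nontrivially to a $Y$-isotypic component of some type $(\nu^1,\dots,\nu^p)\ne(\mu,\dots,\mu)$. That component shares a $Z$-constituent with $W$. Hence $\nu^3=\dots=\nu^p=\mu$, and each of $\nu^1,\nu^2$ contains a partition obtained by deleting one cell of $\mu$. So the $\nu^i$ are not all equal, and all have depth at least $h-1$. Apply (N1). ∎

## 4. The trivial character

**Proposition 4.**

1. *If $P$ is intransitive, then $\operatorname{ch}(1_P{\uparrow}^{S_n})$ is full.*
2. *Let $n=pq$ with $q=p^k$, $k\ge0$, and let $G=\operatorname{ch}(1_{P_q}{\uparrow}^{S_q})$. Every $\lambda\vdash n$ of depth at least $2$ occurs in both $L_0G$ and $L_1G$.*

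*Proof.* First observe that a function of degree $x\ge5$ in which all partitions of depth other than $1$ occur is nearly full. Indeed, a partition of $x+1$ of depth at most $1$ contains $(x)$ or $(1^x)$. One of depth at least $2$ contains a partition of $x$ of depth at least $2$, by Lemma 2.

We prove both statements together by induction on $n$.

(1) The function is a product of $t\ge2$ factors, one for each orbit. By induction, each factor either equals $s_1$, or has degree at least $5$ and contains all partitions of depth other than $1$. So each factor is nearly full. If some factor is $s_1$, apply (F). If $t\ge3$, the product of the first two factors is full by induction, and (F) applies again.

There remain two orbits of sizes $x,y\ge5$. Lemma 2 supplies every $\lambda$ of depth at least $4$. By Pieri's rule, every $\lambda$ with $\lambda_1\ge n-3$ occurs in $s_{(x)}\big(s_{(y)}+s_{(y-2,1,1)}\big)$.

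(2) Suppose $q=1$, and let $\sigma$ be a $p$-cycle. The two multiplicities are $(\chi^\lambda(1)+c\chi^\lambda(\sigma))/p$ for $c=p-1$ and $c=-1$. If $\lambda$ is not a hook, then $\chi^\lambda(\sigma)=0$. Otherwise $\chi^\lambda(\sigma)=\pm1$, and $\chi^\lambda(1)=\binom{p-1}{j}>p-1$ for some $2\le j\le p-3$. In both cases the multiplicities are positive.

Now let $q\ge5$. If $q\ge7$ and $\delta(\lambda)\ge3p$, apply Lemma 3 with $h=3$.

Otherwise use Lemma 2 to find $\mu\vdash q$ and $\kappa\vdash(p-1)q$ such that $\delta(\mu)\ge2$ and $\lambda$ occurs in $s_\mu s_\kappa$. Then $\kappa$ has a row or column of length at least $q$. For $q=5$, this holds because $20$ cells do not fit in a $4\times4$ square. For $q\ge7$, it holds because $\delta(\kappa)\le\delta(\lambda)<3p\le(p-2)q$.

By Pieri's rule, $\kappa$ occurs in $s_\rho s_\nu$ for some $\rho\in\{(q),(1^q)\}$ and some $\nu\vdash(p-2)q$. By (1), $\nu$ occurs in $G^{p-2}$. Since $\mu$ and $\rho$ are distinct and both occur in $G$, (N1) finishes the proof. ∎

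**Corollary 5.** *For every $p$-subgroup $Q\le S_r$, the function $\operatorname{ch}(1_Q{\uparrow}^{S_r})$ is nearly full. It is full unless $Q$ is transitive and $r>1$. In that case exactly $(r-1,1)$ and its conjugate are missing.*

*Proof.* We may assume $r>1$. The character $1_Q{\uparrow}^{S_r}$ contains the character induced from the trivial character of a Sylow subgroup containing $Q$. By Proposition 4, the function is therefore full unless $r$ is a power of $p$. In that case it contains all partitions of depth other than $1$, so it is nearly full. The multiplicity of $(r-1,1)$, and of its conjugate, is the number of orbits of $Q$ minus one. ∎

## 5. The boundary

**Proposition 6.** *The lowest nonzero layer of $F$ is $F^\circ:=F_g$. It equals $1$ if $V=0$, and in general is given by*
$$(GH)^\circ=G^\circ H^\circ,\qquad 
(L_\varepsilon G)^\circ=\begin{cases}s_1&\text{if }\varepsilon=1\text{ and }V(G)=0,\\ L_\varepsilon(G^\circ)&\text{otherwise.}\end{cases}$$
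*If $V=1$, then $F^\circ=\operatorname{ch}(1_Q{\uparrow}^{S_g})$ for a $p$-group $Q$ acting on the marked vertices. Moreover, $\theta$ is punctured if and only if $Q$ is transitive and $g\ge2$.*

*Proof.* If $V=0$, then $F_0=1$ by Frobenius reciprocity. The formulas follow by induction from Lemma 1, whose degree hypothesis holds by (1). In the exceptional case, $G_0=1$, and $G_1=0$ because $P_q$ is transitive. So (3) gives $F_0=0$ and $F_1=s_1$.

For $V=1$, the formulas construct $Q$ recursively. A forest without marked vertices gives the empty set, and a tree with a marked root gives one point. A product gives the direct product of the two groups, acting on the disjoint union. A root labelled $0$ gives the wreath product with $C_p$.

A wreath product $Q\wr C_p$ is transitive exactly when $Q$ is. A direct product acting on two nonempty sets is never transitive. By induction, $Q$ is therefore transitive exactly when any two marked vertices have a nearest common ancestor and it is labelled $0$. ∎

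**Proposition 7.** *Every thin partition occurring in $F$ has depth at least $d$.*

*Proof.* By conjugation, it suffices to prove that $|\bar\lambda|\ge d$ whenever $\lambda$ occurs in $F$ and is a hook or has at most two rows. We use induction on $n$, the case $n=1$ being clear.

If such a $\lambda$ occurs in $s_{\mu^1}\cdots s_{\mu^k}$, then each $\mu^i$ is contained in $\lambda$ and so is of the same kind. Also $|\bar\lambda|\ge\sum|\bar\mu^i|$ by Lemma 1. This settles the product case.

Let $F=L_\varepsilon G$ and $a=d(G)$. By (2), $F\le G^p$, so $|\bar\lambda|\ge pa$. We have $d=pa$ unless $\varepsilon=1$ and $V(G)\le1$. In that case $d=pa+1$ and $F_{pa}=L_1(G^\circ)$.

If $V(G)=0$, this layer is zero. If $V(G)=1$, it is the characteristic of a character induced from a nontrivial linear character of a group $Q\wr C_p$ of odd order. It therefore contains neither the trivial nor the sign character. As $\bar\lambda$ is a row or a column, $|\bar\lambda|\ne pa$. ∎

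## 6. Filling the box

**Proposition 8.** *Let $\theta$ be nontrivial.*

1. *Every partition of depth greater than $d$ occurs in $F$.*
2. *If $V\ge2$, then every partition of $d$ occurs at least twice in $F_d$.*

*Proof.* We use induction on $n$. For every function $G$ arising in smaller degree, the layer $G_{d(G)}$ is nearly full. This follows from Proposition 6 and Corollary 5 if $V(G)\le1$, and from the induction hypothesis otherwise. Throughout, $\lambda\vdash n$ has depth $e=n-\lambda_1$.

**Product case.** Let $F=GH$ with $V(G)=V(F)$. Put $a=d(G)$, $b=d(H)$ and $y=\deg H$, so that $d=a+b$. All partitions of depth at least $a+1$ occur in $G$. All partitions of depth at least $c$ occur in $H$, where
$$c=\begin{cases}b+1&\text{if }V(H)\ge1,\\ 2&\text{if }V(H)=0\text{ and }y\ge5,\\ 0&\text{if }y<5\text{, so that }H=s_1^y.\end{cases}$$
By (1), we have $2(a+1)<\deg G$ and $2c<y$. So Lemma 2 covers all $e\ge a+1+c$. At most two values $e>d$ remain.

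- If $e=a+b+1$, then $F_e\ge G_{a+1}H_b$.
- If $e=a+2$, $V(H)=0$ and $y\ge5$, then $F_e\ge G_aH_2$.

Both products are full by (F), which proves the first statement.

If $V\ge2$, then $G_a\ge2u$ for some full $u$. So $F_d\ge2uH_b$, and (F) gives the second statement.

**Wreath case.** Let $F=L_\varepsilon G$. If $V(G)=0$, then $V=d=1$ and Proposition 4 applies. So assume $a=d(G)\ge1$, and write $q=\deg G=2h+1$. By (1), $h\ge2a\ge a+1$. The layers $G_{a+1},\dots,G_h$ are full by induction. Since $d\ge pa$, the first statement follows if we show that $\lambda$ occurs whenever $e>pa$.

*Suppose $e\ge ph$.* Every partition of depth at least $h-1$ occurs in $G$. If $h-1>a$, this is the induction hypothesis. Otherwise $h-1=a=1$, and depth $1$ is also covered, because $G_1=G^\circ\ne0$. Now apply Lemma 3.

*Suppose $pa<e<ph$.* Write $e=e_1+\dots+e_p$ with $a\le e_i\le h$ and with the $e_i$ not all equal. (If a first choice has them all equal, raise one by $1$ and lower another by $1$.) Some $e_i$ exceeds $a$, so $G_{e_1}\cdots G_{e_p}$ is full by (F). Hence $\bar\lambda$ occurs in some $s_{\bar\mu^1}\cdots s_{\bar\mu^p}$, where $\mu^i$ occurs in $G$ and $|\bar\mu^i|=e_i$. By Lemma 1, $\lambda$ occurs in $s_{\mu^1}\cdots s_{\mu^p}$. The $\mu^i$ are not all equal, so (N1) applies.

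For the second statement there are two possibilities.

If $V(G)\ge2$, then $d=pa$. By induction $G\ge2u$, where $u=\sum_{\alpha\vdash a}s_{(q-a,\alpha)}$. By (N2) and Lemma 1, $F_d\ge2(u_a)^p$, and $(u_a)^p$ is full.

If $V(G)=1$ and $\varepsilon=1$, then $d=pa+1$ and $G_a=G^\circ$. Formulas (2) and (3) give
$$F_d=G_a^{p-1}G_{a+1}+s_1\big(L_0(G_a)+(p-2)L_1(G_a)\big).$$
By (2), the expression in brackets has the same constituents as $G_a^p$. So both summands are full by (F). ∎

## 7. Proof of the theorem

Part (a) is Corollary 5 with $Q=P$. By Proposition 6, the least depth occurring in $F$ is $g$. Hence $M(\theta)=n-g$.

Let $V=1$, so that $d=g$. All partitions of depth greater than $g$ occur, by Proposition 8. A partition $(n-g,\alpha)$ occurs exactly when $\alpha$ occurs in $F^\circ=\operatorname{ch}(1_Q{\uparrow}^{S_g})$. By Corollary 5 and Proposition 6, this fails exactly when $\theta$ is punctured and $\alpha\in\{(g-1,1),(2,1^{g-2})\}$. This proves (b).

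Part (c) follows from Propositions 7 and 8.

For $V\le1$, the value of $m(\theta)$ is read off from (a) and (b). For $V\ge2$, part (c) shows that $\mathcal B_n(n-d)\subseteq\Omega(\theta)$ and that the hook $(n-d+1,1^{d-1})$ is missing. Hence $m(\theta)=n-d$, which completes (d). ∎
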